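\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\X}{\mathbf X}
\newcommand{\W}{\mathbf W}
\newcommand{\RR}{\mathbf R}
\newcommand{\B}{\mathbf B}
\newcommand{\x}{\mathbf x}
\newcommand{\one}{\mathbf 1}
\newcommand{\Cond}{{\bf (C0)}}
\newcommand{\CondG}{{\bf (CG)}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\imag}{Im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Optimal local semicircle law]{Local semicircle law with optimal moment bounds in the whole upper half-plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
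\keywords{Random matrices, local semicircle law, Stieltjes transform, martingales}

\begin{abstract}
Let $\X$ be a real symmetric $n\times n$ matrix whose upper triangular entries are independent, with mean zero, variance one and bounded fourth moments. We prove that the $L^p$ distance between the Stieltjes transforms of the spectral distribution of $n^{-1/2}\X$ and of the semicircle law, at the point $u+iv$, is at most $C(nv)^{-1}p/\log(1+p)$. The bound holds for all $n$, $p\ge1$, $u\in\mathbb R$ and $v>0$. For sub-Gaussian entries it improves to $C(nv)^{-1}\sqrt p$. In both cases the growth in $p$ is optimal, and the fourth moment is necessary. As an application we obtain the optimal rate $n^{-1}\log n$ in the Kolmogorov distance under the fourth moment condition.
\end{abstract}

\maketitle

\section{Introduction and main result}

Let $\X=[X_{jk}]_{j,k=1}^n$ be a real symmetric random matrix whose entries on and above the diagonal are independent, centred and of unit variance. Let $F_n$ be the empirical distribution function of the eigenvalues of $\W:=n^{-1/2}\X$. Wigner's theorem \cite{W} says that $F_n$ converges to the distribution function $G_{sc}$ with density $(2\pi)^{-1}\sqrt{(4-\lambda^2)_+}$. On short intervals this convergence is studied by means of the Stieltjes transforms
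$$
m_n(z):=\frac1n\Tr(\W-z)^{-1},\qquad s(z):=\int\frac{dG_{sc}(\lambda)}{\lambda-z},\qquad z=u+iv,\ v>0,
$$
and their difference $\Lambda_n(z):=m_n(z)-s(z)$.

The \emph{local semicircle law} of Erd\H os, Schlein, Yau, Yin and Knowles \cite{ESY,EYY,EKYY} states that $\Lambda_n(z)$ is of order $(nv)^{-1}$, up to slowly growing factors. Cacciapuoti, Maltsev and Schlein \cite{CMS} removed these factors for sub-Gaussian entries, with a constant of order $(Cp)^{cp^2}$ in the $p$-th moment. G\"otze, Naumov and Tikhomirov \cite{GNT} considered identically distributed entries with $4+\delta$ moments and proved that
\begin{equation}\label{old}
\E|\Lambda_n(z)|^p\le\Big(\frac{Cp^2}{nv}\Big)^p
\end{equation}
for $p\le A_1(nv)^{\delta/(8+2\delta)}$, $A_0n^{-1}\le v\le V$ and $|u|\le2+v$. For larger $|u|$ they estimated $\imag\Lambda_n$. They conjectured that \eqref{old} holds with $\delta=0$.

Two later papers come closest to this conjecture. In \cite{GNTT} the factor $p^2$ was reduced to $p$, still with $\delta>0$, for $p\le A_1\log n$ and $v\ge A_0n^{-1}\log n$. In \cite{GNT4}, which builds on work of Aggarwal \cite{A}, four moments were shown to give
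$$
\E|\Lambda_n(z)|^p\le\Big(\frac{C\log^{12}n}{nv}\Big)^p,\qquad p\le A_1\log n,\quad A_0n^{-1}\log^2n\le v\le V,\quad |u|\le2+v.
$$
There $\log^{12}n$ may be replaced by $p$ if in addition $|X_{jk}|\le\sqrt n/\log^3n$. The Gaussian growth $\sqrt p$ was obtained by Bourgade, Mody and Pain \cite{BMP} for $\beta$-ensembles. We are not aware of such a bound for general Wigner matrices.

In this paper we prove the conjecture of \cite{GNT}, remove all restrictions on $p$ and $z$, and find the best possible function of $p$ in \eqref{old}.

\subsection{Main result}
We say that $\X$ satisfies the conditions \Cond{} if the real variables $X_{jk}$, $j\le k$, are independent and
$$
\E X_{jk}=0,\quad \E X_{jk}^4\le\mu_4\quad(j\le k),\qquad \E X_{jk}^2=1\quad(j<k).
$$
Their laws may depend on $j,k$ and $n$. The conditions \CondG{} require in addition that $\E\exp(X_{jk}^2/K^2)\le2$ for all $j\le k$ and some $K>0$.

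\begin{theorem}\label{main}
Let $n\ge1$, $p\ge1$, $u\in\mathbb R$ and $v>0$ be arbitrary.

\noindent$(i)$ Under \Cond{} there is a constant $C$, depending on $\mu_4$ only, such that
$$
\E|m_n(z)-s(z)|^p\le\Big(\frac{Cp}{nv\log(1+p)}\Big)^p.
$$
$(ii)$ Under \CondG{} there is a constant $C$, depending on $K$ only, such that
$$
\E|m_n(z)-s(z)|^p\le\Big(\frac{C\sqrt p}{nv}\Big)^p.
$$
\end{theorem}

Neither the bounds nor the moment condition can be improved. We write $\|\xi\|_p:=\E^{1/p}|\xi|^p$.

\begin{theorem}\label{sharp}
Fix $z$ with $v>0$. There are $c,p_0>0$, depending on $z$, such that the following holds.

\noindent$(i)$ For all $p\ge p_0$ and $n\ge4p$ there is a matrix with identically distributed entries satisfying \Cond{} with $\mu_4=2$ for which $\|n\Lambda_n(z)\|_p\ge cp/\log p$.

\noindent$(ii)$ For the Gaussian orthogonal ensemble, $\liminf_n\|n\Lambda_n(z)\|_p\ge c\sqrt p$ for all $p\ge1$.

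\noindent$(iii)$ If the $X_{jk}$, $j\le k$, are independent copies of a fixed variable $X$ with $\E X=0$, $\E X^2=1$ and $\E X^4=\infty$, then $\|n\Lambda_n(z)\|_2\to\infty$.
\end{theorem}

On mesoscopic scales in the bulk, four moments already give Gaussian growth in a range of $p$.

\begin{theorem}\label{bulk}
Assume \Cond. Let $\tau>0$, $|u|\le2-\tau$, $0<v\le1$ and $H:=2+\min(nv,v^{-1})$. There is $C=C(\mu_4,\tau)$ such that for all $p\ge1$
$$
\|m_n(z)-s(z)\|_p\le\frac C{nv}\Big(\sqrt p+\frac p{\log H}\Big).
$$
\end{theorem}

\begin{remark}
1. By Markov's inequality, $\Pb(nv|\Lambda_n(z)|\ge t)$ is at most $Ce^{-ct\log(1+t)}$ under \Cond{} and at most $Ce^{-ct^2}$ under \CondG, for all $z$ and $t>0$.

\noindent2. Fix $Q,\epsilon>0$. Under \Cond, with probability at least $1-n^{-Q}$, the quantity $nv|\Lambda_n(z)|$ is $O(\log n/\log\log n)$ at any given $z$. It is $O(\sqrt{\log n})$ if $|u|\le2-\tau$ and $n^{-1+\epsilon}\le v\le n^{-\epsilon}$.

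\noindent3. Theorem \ref{main}$(i)$ is optimal as a bound that is uniform in $z$. For small $v$ in the bulk we expect the finer estimate $\|\Lambda_n(z)\|_p\le C(\sqrt p/(nv)+p/n)$ under \Cond. Theorem \ref{bulk} gives this for $p\le\log^2H$. We have not proved it for all $p$.
\end{remark}

\subsection{Application of the main result}
Let $\Delta_n^*:=\sup_x|F_n(x)-G_{sc}(x)|$. With high probability $n\Delta_n^*$ is known to be $O(\log^2n)$ under $4+\delta$ moments \cite{GNTT} and $O(\log^{12}n)$ under four moments \cite{GNT4}. Both papers suggest that the exponent can be lowered to one.

\begin{theorem}\label{rate}
Under \Cond{} there is $C=C(\mu_4)$ such that for all $p\ge1$
$$
\Pb\Big(\Delta_n^*>\frac{C(p+\log n)}n\Big)\le e^{-p}.
$$
\end{theorem}

The order $n^{-1}\log n$ is optimal. Indeed, Bourgade, Lopatto and Zeitouni \cite{BLZ} found the exact asymptotics of the maximal discrepancy in the bulk for entries with stretched exponential tails, and it is of this order.

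\subsection{Sketch of the proof}
We reveal $\X$ one row at a time and move the spectral parameter along the segment $z_k=z+(1-k/n)s(z)$. The trace of the resolvent of the $k$-th minor at $z_k$, suitably centred and weighted, is then nearly a martingale. Its increments are $O(v^{-1})$ by the Schur complement formula. Their conditional variances involve only four moments and add up to $O(v^{-2})$, apart from a term which is controlled by a second martingale (Section \ref{sdiag}). Bennett's inequality now produces the factor $p/\log p$. No truncation or moment matching is used.

Some ingredients are known. Decomposing the trace into martingale differences row by row is classical \cite{BS}. The use of characteristics goes back to Pastur \cite{Pa}. It has been applied to local laws along continuous matrix flows, for instance by Huang and Landon \cite{HL} and by von Soosten and Warzel \cite{SW}. A Burgers type equation for minors appears in \cite{ST}. The passage to very small $v$ in Section \ref{smain} is a variant of the multiplicative descent of \cite{CMS}.

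\subsection{Notations}
We denote by $\X_k$ the upper left $k\times k$ block of $\X$, and by $\Lambda_k$ the function $\Lambda_n$ with $\W$ replaced by $k^{-1/2}\X_k$. The symbols $\E_k$ and $\Pb_k$ refer to conditioning on $\X_{k-1}$. For a matrix $\B$ we write $\|\B\|$ for the operator norm, $\|\B\|_{HS}$ for the Hilbert--Schmidt norm, and $|\B|:=(\B\B^*)^{1/2}$. For vectors $|\cdot|$ is the Euclidean norm. Unless stated otherwise, $C,c>0$ and the constants in $O(\cdot)$ depend only on $\mu_4$ or $K$. Constants $C_A$ may also depend on a parameter $A$.

\section{Proof of the main result}\label{smain}

Let $\varphi(p):=p/\log(1+p)$ in case $(i)$ and $\varphi(p):=\sqrt p$ in case $(ii)$. The function $\varphi$ is increasing, $\varphi(p)\ge1$, and $\varphi(ap)\le a\varphi(p)$ for $a,p\ge1$. For any function with these properties,
\begin{equation}\label{tail}
\Pb(|Y|>L\varphi(p))\le e^{-p}\ \text{ for all }p\ge1\quad\Longrightarrow\quad\|Y\|_p\le3L\varphi(p).
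\end{equation}
Indeed, $|Y|$ is stochastically dominated by $L\varphi(1+\mathcal E)\le L\varphi(p)(1+(1+\mathcal E)/p)$, where $\mathcal E$ is a standard exponential variable, and $\|\mathcal E\|_p\le p$.

The function $\omega(z):=z+s(z)=-1/s(z)$ is the solution of $\omega+\omega^{-1}=z$ with $|\omega|>1$. We put
$$
N(z):=nv\imag\omega(z),\qquad Y_k(\zeta):=k\,(\imag\zeta)\,\Lambda_k(\zeta),\qquad \Gamma:=1+\sup\frac{\|Y_k(\zeta)\|_p}{\varphi(p)},
$$
where the supremum is over $1\le k\le n$, $\imag\zeta>0$ and $p\ge1$. Trivially $\Gamma\le1+2n$. We have to show that $\Gamma\le C$. This follows from the next general bound, in which $\Gamma$ appears with an arbitrarily small coefficient.

\begin{theorem}\label{general}
There is $C_0\ge1$, and for each $A\ge2$ there is $C_A$, such that
$$
\Pb\big(|Y_n(z)|>C_A\varphi(p)\big)\le e^{-p}\qquad\text{whenever}\qquad N(z)\ge\Big(C_A+\frac{C_0\Gamma}A\Big)\varphi(p).
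$$
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Let $N_*:=(C_A+C_0\Gamma/A)\varphi(p)$. If $N(z)<N_*$, we choose by continuity $z'=u+iv'$ with $v'>v$ and $N(z')=N_*$. For real $\lambda$ we have $|\lambda-z'|\le(v'/v)|\lambda-z|$. Hence every function $w(\zeta)=\zeta+\int(\lambda-\zeta)^{-1}d\nu(\lambda)$, with $\nu$ a probability measure, satisfies
$$
|w(z)-w(z')|\le v'\Big(1+\frac{v'}v\int\frac{d\nu(\lambda)}{|\lambda-z'|^2}\Big)\le\frac{v'}v\imag w(z').
$$
Applying this to $\zeta+m_n(\zeta)$ and to $\omega(\zeta)$, we get $|Y_n(z)|\le2|Y_n(z')|+2N_*$.

Theorem \ref{general} therefore gives $\Pb(|Y_n(z)|>4N_*)\le e^{-p}$ for every $z$ and $p$. The same is true for each $Y_k$, since passing from $\X$ to $\X_k$ does not increase $\Gamma$. By \eqref{tail},
$$
\Gamma\le1+12C_A+12C_0\Gamma/A .
$$
The choice $A=24C_0$ yields $\Gamma\le2+24C_A$.
\end{proof}

\section{Proof of the general bound of Theorem \ref{general}}\label{sgen}

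\subsection{The characteristic}
We fix $z$ with $N:=N(z)\ge10$ and write $\omega:=\omega(z)$, $\rho:=\imag\omega$, $\gamma:=\rho/|\omega|\le1$. For $0\le k\le n$ let $t_k:=k/n$ and
$$
z_k:=\omega+\frac{t_k}\omega,\qquad \theta_k:=1-\frac{t_k}{|\omega|^2},\qquad b_k:=1-\frac{t_k}{\omega^2},
$$
$$
v_k:=\imag z_k=\rho\theta_k,\qquad N_k:=n\rho v_k,\qquad \delta_k:=\frac1{n|\omega|^2\theta_k}=\frac{\gamma^2}{N_k}.
$$
Thus $z_0=\omega$, $z_n=z$ and $N_k\ge N_n=N$. The step $h:=z_k-z_{k-1}=(n\omega)^{-1}$ satisfies $|h|\le v_k/N$. Since $\theta_{k-1}=(1+\delta_k)\theta_k$ and $\delta_k\le1/10$, comparison with $\int d\theta/\theta$ gives, for $\alpha\in\{\frac12,1\}$ and $L\ge1$,
\begin{equation}\label{sums}
\sum_{j\le k}\delta_j\Big(\frac{\theta_k}{\theta_j}\Big)^\alpha\le C,\qquad \sum_{j\ge k}\delta_j\Big(\frac{\theta_j}{\theta_k}\Big)^\alpha\le C,\qquad \sum_{j:\,\theta_j\le L\theta_n}\delta_j\le C\log(2L).
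\end{equation}
By direct calculation,
\begin{equation}\label{b}
|b_k|^2=\theta_k^2+\frac{4t_k\gamma^2}{|\omega|^2},\qquad \re b_k\ge\theta_k,\qquad |b_k|\ge\frac{\imag(\omega-t_k/\omega)}{|\omega|}\ge\gamma .
\end{equation}
In particular $|b_k|/\theta_k$ increases with $k$. For $q_k:=b_k\theta_n/(b_n\theta_k)$ and $\kappa_k:=\gamma/|b_k|$ it follows that
\begin{equation}\label{q}
|q_k|\le1,\qquad \kappa_k\le1,\qquad |q_k|\kappa_k\le\theta_n/\theta_k,\qquad |b_n|\le3|b_k|.
\end{equation}

We define
$$
\RR_k(\zeta):=(n^{-1/2}\X_k-\zeta)^{-1},\qquad w_k(\zeta):=\zeta+\frac1n\Tr\RR_k(\zeta),\qquad \omega_k(\zeta):=\sqrt{t_k}\,\omega(\zeta/\sqrt{t_k}),
$$
with $w_0(\zeta)=\zeta$. For $k\ge1$ we have $\omega_k+t_k/\omega_k=\zeta$, and
\begin{equation}\label{scale}
\omega_k(z_k)=\omega,\qquad \omega_k'(z_k)=b_k^{-1},\qquad n(\imag\zeta)\big(w_k(\zeta)-\omega_k(\zeta)\big)=Y_k(\zeta/\sqrt{t_k}).
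\end{equation}

\subsection{Adding one row}
Step $k$, $1\le k\le n$, leads from $(\X_{k-1},z_{k-1})$ to $(\X_k,z_k)$. Within this step we abbreviate
$$
\RR:=\RR_{k-1}(z_k),\qquad w:=w_{k-1}(z_k),\qquad w':=w_{k-1}'(z_k),\qquad a:=1+\frac1n\Tr|\RR|^2=\frac{\imag w}{v_k}.
$$
With $\x:=(X_{jk})_{j<k}$ we also put
$$
S:=z_k-\frac{X_{kk}}{\sqrt n}+\frac{\x^T\RR\x}n,\qquad \mathbf f:=\Big(\frac{\RR\x}{\sqrt n},-1\Big),\qquad S':=\mathbf f^T\mathbf f=1+\frac{\x^T\RR^2\x}n .
$$
Then $\E_kS=w$ and $\E_kS'=w'$. Moreover $|w'|\le a$ and $|S'|\le|\mathbf f|^2=\imag S/v_k$. The Schur complement formula gives
\begin{equation}\label{schur}
\RR_k(z_k)=(\RR\oplus0)-\frac{\mathbf f\mathbf f^T}S,\qquad w_k(z_k)=w-\frac{S'}{nS}.
\end{equation}
These identities hold at every point $\zeta$ of the upper half-plane in place of $z_k$, so that $|w_k(\zeta)-w_{k-1}(\zeta)|\le(n\imag\zeta)^{-1}$.

The fluctuation caused by the new row is described by
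$$
\varepsilon_k:=\frac Sw-1,\qquad Q_k:=\frac{v_k(S'-w')}w-\frac{v_kw'}w\,\varepsilon_k,\qquad \xi_k:=v_k\Big(\frac{S'}S-\frac{w'}w\Big)=\frac{Q_k}{1+\varepsilon_k}.
$$
Note that $\E_k\varepsilon_k=\E_kQ_k=0$, and that always $|\xi_k|\le2$. We further need the following functions of $\X_{k-1}$:
$$
\eta_k:=\frac{|w-\omega|}\rho+\theta_k|w'-b_k^{-1}|,\qquad \chi_k:=\kappa_k+\sqrt{\eta_k},
$$
$$
Z_k^2:=\theta_k\Big(1+\frac1n\sum_j|\RR_{jj}|^2\Big),\qquad \pi_k:=\Pb_k\big(|\varepsilon_k|>\tfrac12\big).
$$
By \eqref{scale}, $\|w_{k-1}(\zeta)-\omega_k(\zeta)\|_p\le\Gamma\varphi(p)/(n\imag\zeta)$. Cauchy's formula on the circle $|\zeta-z_k|=v_k/2$ and Minkowski's inequality give
\begin{equation}\label{eta}
\|\eta_k\|_p\le5\Gamma\varphi(p)/N_k .
\end{equation}

We call step $k$ \emph{regular} if $|w-\omega|\le\rho/2$. For a regular step we have $|w|\ge|\omega|/2$, $a\le3/(2\theta_k)$, $\eta_k\le3$, $\chi_k\le3$ and $Z_k\le2$. We claim that also
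\begin{equation}\label{four}
\frac{v_k^2}n\Tr|\RR|^4\le\frac{2\chi_k^2}{\theta_k},\qquad \frac{v_k|w'|}{|\omega|}\le C\chi_k .
\end{equation}
Indeed, $r=(\lambda-z_k)^{-1}$ satisfies $2v_k^2|r|^4=|r|^2-\re r^2$. Using \eqref{b} we obtain
$$
\frac{2v_k^2}n\Tr|\RR|^4=a-\re w'\le\frac{\eta_k}{\theta_k}+\frac1{\theta_k}-\frac{\theta_k}{|b_k|^2}\le\frac{\eta_k+4\kappa_k^2}{\theta_k}.
$$
The second bound follows from $v_k|w'|/|\omega|=\gamma\theta_k|w'|\le\kappa_k+\eta_k$.

\begin{lemma}\label{step}
If step $k$ is regular, then $\E_k|\varepsilon_k|^2\le C\delta_k$ and
\begin{gather}
\E_k|\xi_k|^2\le C(\delta_k\chi_k^2+\pi_k),\qquad |\E_k\xi_k|\le C\big(\delta_k\chi_k+\sqrt{\delta_k\pi_k}\big),\label{mom}\\
\pi_k+\E_k|\xi_k|^4\le C\delta_k(Z_k^2+\delta_k).\label{pi}
\end{gather}
Under \CondG{} we have in addition
\begin{equation}\label{subg}
\pi_k\le Ce^{-cN_k/\gamma},\qquad \E_k\cosh(\lambda|Q_k|)\le e^{C\lambda^2\delta_k\chi_k^2}\quad(0\le\lambda\le cN).
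\end{equation}
\end{lemma}

\begin{proof}
Both $\varepsilon_k$ and $Q_k$ have the form $\beta X_{kk}+\x^T\B\x-\Tr\B$ of Lemma \ref{quad}, whose notation we use. For $\varepsilon_k$ we have $\beta=-(\sqrt nw)^{-1}$ and $\B=\RR/(nw)$, so that
$$
\sigma^2\le C\delta_k,\qquad \sigma_d^2\le C\delta_kZ_k^2,\qquad \|\B\|\le2\gamma/N_k .
$$
For $Q_k$ we use \eqref{four}, $v_k|w'/w|\le1$ and $v_k|(\RR^2)_{jj}|\le\imag\RR_{jj}$, and get
$$
\sigma^2\le C\delta_k\chi_k^2,\qquad \sigma_d^2\le C\delta_kZ_k^2,\qquad \|\B\|\le4\gamma/N_k .
$$
Next,
\begin{equation}\label{xi}
|\xi_k|\le2|Q_k|\quad\text{if }|\varepsilon_k|\le\tfrac12,\qquad |\xi_k|\le2\quad\text{always}.
\end{equation}
Together with Lemma \ref{quad} this proves all claims except the bound for $\E_k\xi_k$. Since $\xi_k(1+\varepsilon_k)=Q_k$ is centred, $\E_k\xi_k=-\E_k(\xi_k\varepsilon_k)$. It remains to apply the Cauchy--Schwarz inequality.
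\end{proof}

Let $D_k:=w_k(z_k)-\omega$ and $U_k:=nv\,b_kD_k/b_n$. Then $U_0=0$ and $U_n=Y_n(z)$.

\begin{lemma}\label{rec}
If $|U_{k-1}|\le N/12$, then step $k$ is regular. If step $k$ is regular, then
$$
U_k=\big(1+O(\delta_k\eta_k)\big)U_{k-1}-q_k\big(\xi_k+O(\delta_k\chi_k)\big).
$$
\end{lemma}

\begin{proof}
Since $|h|\le v_k/10$, the distances from a real point to $z_k$ and to $z_{k-1}$ differ by at most a factor $2$. If $|U_{k-1}|\le N/12$, then $|D_{k-1}|\le\rho/4$ by \eqref{q}. Hence
$$
|w-w_{k-1}(z_{k-1})|\le\frac{2|h|}{v_{k-1}}\imag w_{k-1}(z_{k-1})\le\frac2N\cdot\frac{5\rho}4\le\frac\rho4,
$$
and the step is regular.

By the resolvent identity,
\begin{equation}\label{shift}
\RR_{k-1}(z_{k-1})=\RR-h\RR^2+h^2\RR^2\RR_{k-1}(z_{k-1}).
\end{equation}
Thus $D_{k-1}=w-\omega-hw'+r$, where $|r|\le2|h|^2n^{-1}\Tr|\RR|^3$. For a regular step, \eqref{four} gives
$$
nv_k|r|\le2nv_k|h|^2\big(a\,n^{-1}\Tr|\RR|^4\big)^{1/2}\le C\delta_k\chi_k .
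$$
In view of \eqref{schur},
$$
D_k-D_{k-1}=\alpha_k(w-\omega)-\frac{\xi_k}{nv_k}-r,\qquad \alpha_k:=\frac{w'}{n\omega w},\qquad |\alpha_k|\le3\delta_k .
$$
We substitute $w-\omega=D_{k-1}+hw'-r$. As $nv_k|\alpha_khw'|\le C\delta_k\chi_k$ by \eqref{four}, we arrive at
$$
D_k=(1+\alpha_k)D_{k-1}-\frac{\xi_k+O(\delta_k\chi_k)}{nv_k}.
$$
The definition of $\eta_k$ shows that $\alpha_k=(n\omega^2b_k)^{-1}+O(\delta_k\eta_k)$. Finally, $b_k+(n\omega^2)^{-1}=b_{k-1}$ and $|b_k|\le2|b_{k-1}|$. Multiplication by $nvb_k/b_n$ completes the proof.
\end{proof}

\subsection{Localization}
Fix $A\ge2$. Let $I_k$ be the indicator of the event that steps $1,\dots,k$ are regular and
$$
\sum_{j\le k:\ \theta_j>A\theta_n}\delta_j\sqrt{\eta_j}\le1 .
$$
It is a function of $\X_{k-1}$. Let $\Omega_A$ be the event that the last inequality holds for $k=n$. The steps with $\theta_j\le A\theta_n$ are covered by $\eta_j\le3$ and \eqref{sums}. Using also \eqref{q}, we have the deterministic bounds
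\begin{equation}\label{det}
\sum_kI_k\delta_k\eta_k\le C_A,\qquad \sum_kI_k|q_k|\delta_k\chi_k\le C_A .
\end{equation}
We introduce a martingale and a control parameter:
$$
M_k:=\sum_{j\le k}I_jq_j(\xi_j-\E_j\xi_j),\qquad \Theta:=1+\max_k|M_k|+\sum_kI_k|q_k\E_k\xi_k| .
$$

\begin{lemma}\label{loc}
There are $C_0$ and $C_A$ with the following properties. If $AN\ge C_0\Gamma\varphi(p)$, then $\Pb(\Omega_A^c)\le e^{-4p}$. On the event $\Omega_A\cap\{C_A\Theta\le N\}$ we have $I_1=\dots=I_n=1$ and $|Y_n(z)|\le C_A\Theta$.
\end{lemma}

\begin{proof}
By \eqref{eta} and \eqref{sums},
$$
\Big\|\sum_{\theta_j>A\theta_n}\delta_j\sqrt{\eta_j}\Big\|_{2p}\le\sum_{\theta_j>A\theta_n}\delta_j\Big(\frac{5\Gamma\varphi(p)}{N_j}\Big)^{1/2}\le C\Big(\frac{\Gamma\varphi(p)}{AN}\Big)^{1/2}.
$$
For large $C_0$ this is at most $e^{-2}$, and Markov's inequality gives the first claim.

Suppose that $I_k=1$. Summing the recursion of Lemma \ref{rec} and using \eqref{det}, we get
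$$
|U_l|\le C_A\Theta+C\sum_{j\le l}\delta_j\eta_j|U_{j-1}|,\qquad l\le k.
$$
The discrete Gronwall inequality and \eqref{det} yield $|U_k|\le C_A'\Theta$. On $\Omega_A\cap\{12C_A'\Theta\le N\}$ the next step is then regular by Lemma \ref{rec}, so $I_{k+1}=1$. Since $U_0=0$, the second claim follows by induction.
\end{proof}

\subsection{Bound for the martingale}

\begin{lemma}\label{mart}
If $N\ge C\varphi(p)$ with $C$ large enough, then $\Pb(\Theta>C_A\varphi(p))\le e^{-2p}$.
\end{lemma}

\begin{proof}
\emph{Case $(i)$.} We first show that, with probability at least $1-e^{-4p}$,
\begin{equation}\label{Z}
\sum_kI_k\delta_kZ_k\le C_A\log(1+p).
\end{equation}
The indices with $N_k\le p^2$ contribute at most $C\log(1+p)$, by $Z_k\le2$ and \eqref{sums}. For the other indices we use Lemma \ref{diag} of the next section. By \eqref{sums} and \eqref{det}, the first and the last term of its bound contribute at most $C_A$. The contribution of the middle term has $L^p$ norm at most
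$$
Cp\sum_{N_k>p^2}\delta_kN_k^{-1/2}\le C .
$$
Markov's inequality now gives \eqref{Z}.

We have $\sum_k\delta_k^{3/2}\le C$ by \eqref{sums}. On the event \eqref{Z}, the bounds \eqref{mom}, \eqref{pi} and \eqref{det} therefore imply
$$
\sum_kI_k|q_k\E_k\xi_k|+\sum_kI_k|q_k|^2\E_k|\xi_k|^2\le b:=C_A\log(1+p)\le C_A\varphi(p).
$$
The increments of $M$ are bounded by $4$. We apply Lemma \ref{benn} with $r=L\varphi(p)$. If $L=L(A)$ is large, then $4r/(eb)\ge\sqrt{1+p}$, and the resulting probability is at most $2e^{-Lp/8}\le e^{-4p}$.

\emph{Case $(ii)$.} Since $N_k/\gamma=N/\gamma+(n-k)\gamma$, we get from \eqref{subg}
$$
\sum_kI_k\sqrt{\pi_k}\le C\gamma^{-1}e^{-cN/\gamma}\le Ce^{-cN/2}.
$$
By \eqref{mom} and \eqref{det} the last sum in $\Theta$ is then at most $C_A$.

By symmetrization, any bounded real variable $y$ satisfies $\E e^{\lambda(y-\E y)}\le\E\cosh(2\lambda y)$. Let $\lambda=\sqrt p$ and $|\nu|=1$. For a regular step, \eqref{xi} and \eqref{subg} give
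\begin{align*}
\E_k\exp\big(\lambda\re[\nu q_k(\xi_k-\E_k\xi_k)]\big)&\le\E_k\cosh(4\lambda|q_kQ_k|)+e^{4\lambda}\pi_k\\
&\le\exp\big(C\lambda^2|q_k|^2\delta_k\chi_k^2+e^{4\lambda}\pi_k\big).
\end{align*}
As $N\ge C\lambda$, the sum of these exponents over the steps with $I_k=1$ is at most $C_Ap$. By Lemma \ref{ville}, $\max_k|M_k|\le C_A\sqrt p$ with probability at least $1-4e^{-4p}$.
\end{proof}

Theorem \ref{general} follows from Lemmas \ref{loc} and \ref{mart}, after enlarging $C_A$, because $e^{-4p}+e^{-2p}\le e^{-p}$. \qed

\section{Bounds for diagonal entries of the resolvent}\label{sdiag}

The trivial bound $Z_k\le2$ would lose a logarithm near the edges of the spectrum. To improve on it, we follow the whole diagonal of the resolvent along the characteristic.

\begin{lemma}\label{diag}
Assume \Cond{} and $N\ge10$. There are random variables $J_k\ge0$ with $\|J_k\|_p\le Cp$ for all $p\ge1$ such that
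$$
I_kZ_k\le C\Big(\sqrt{\theta_k}+\frac{J_k}{\sqrt{N_k}}+\sum_{j\le k}I_j\delta_j\eta_j\sqrt{\theta_k/\theta_j}\Big).
$$
\end{lemma}

\begin{proof}
We regard diagonals as vectors of $\C^n$, padded with zeros, and denote the standard basis by $\mathbf e_k$. Let $\mathbf d_k:=\diag\RR_k(z_k)$. For a regular step $k$ put
$$
\mathbf g:=(f_j^2)_j,\qquad \bar{\mathbf g}:=\E_k\mathbf g=\frac1n\diag\RR^2+\mathbf e_k,\qquad \Xi_k:=v_k\Big(\frac{\mathbf g}S-\frac{\bar{\mathbf g}}w\Big).
$$
Since $|\mathbf g|\le|\mathbf f|^2$ and $|\bar{\mathbf g}|\le a$, both $v_k\mathbf g/S$ and $v_k\bar{\mathbf g}/w$ have norm at most one. Furthermore,
$$
\E_k|\mathbf g-\bar{\mathbf g}|^2\le\sum_{j<k}\E_k|f_j|^4\le\frac C{n^2}\sum_j\big((\RR\RR^*)_{jj}\big)^2\le\frac C{n^2}\Tr|\RR|^4\le\frac{Ca}{nv_k^2}.
$$
Hence the vector
$$
(1+\varepsilon_k)\Xi_k=\frac{v_k(\mathbf g-\bar{\mathbf g})}w-\varepsilon_k\frac{v_k\bar{\mathbf g}}w
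$$
is centred and has conditional second moment at most $C\delta_k$. As in Lemma \ref{step}, and because $\pi_k\le C\delta_k$, we conclude that
$$
|\Xi_k|\le2,\qquad \E_k|\Xi_k|^2\le C\delta_k,\qquad |\E_k\Xi_k|\le C\delta_k .
$$

By \eqref{schur} and \eqref{shift},
$$
\mathbf d_k-\mathbf d_{k-1}=-\frac{\mathbf e_k}w+\frac{w-\omega}{n\omega w}\diag\RR^2-\frac{\Xi_k}{v_k}+\mathbf r,\qquad |\mathbf r|\le2|h|^2\Tr|\RR|^3\le\frac{3\delta_k}{v_k}.
$$
Since $|\diag\RR^2|\le\sqrt{na}/v_k$, the second term has norm at most $C\delta_k\eta_k\sqrt{n/\theta_k}$. The first terms of different steps are orthogonal and have norm at most $2$. We sum over the steps and use \eqref{sums}. If $I_k=1$, this gives
$$
|\mathbf d_k|\le2\sqrt n+\frac{CJ_k}{v_k}+C\sum_{j\le k}\delta_j\eta_j\sqrt{n/\theta_j},\qquad J_k:=1+\Big|\sum_{j\le k}I_j\frac{v_k}{v_j}(\Xi_j-\E_j\Xi_j)\Big| .
$$
The martingale in $J_k$ has increments bounded by $4$, and its conditional variances sum to at most $C$ by \eqref{sums}. Lemma \ref{benn} gives $\|J_k\|_p\le Cp$.

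It remains to note that $Z_k\le\sqrt{\theta_k}+\sqrt{\theta_k/n}\,|\diag\RR|$, that $|\diag\RR-\mathbf d_k|\le1/v_k$, and that $\sqrt{\theta_k/n}/v_k=N_k^{-1/2}$.
\end{proof}

\section{The bulk of the spectrum and the rate of convergence}

In this section we assume \Cond, take $\varphi(p)=p/\log(1+p)$ and $A=2$, and use that $\Gamma\le C$.

\begin{proof}[Proof of Theorem \ref{bulk}]
Constants may depend on $\tau$ here. By \eqref{tail} it suffices to show, for each $p\ge1$, that
$$
\Pb\big(|Y_n(z)|>C(\sqrt p+p/\log H)\big)\le e^{-p}.
$$
If $H$ is bounded or $p\ge H^{1/6}$, this follows from Theorem \ref{main}. So let $H$ be large and $p<H^{1/6}$.

In the region considered, $\rho$ and $|\omega|$ are of order one. Hence $N\ge cH$, $\theta_n\le C/H$ and $|q_k|\le C\theta_n/\theta_k$. For a regular step, Lemma \ref{step} gives $\E_k|\xi_k|^2+|\E_k\xi_k|\le C\delta_k$. Therefore
$$
\sum_kI_k\big(|q_k\E_k\xi_k|+|q_k|^2\E_k|\xi_k|^2\big)\le C .
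$$
By Lemma \ref{diag} and \eqref{eta}, $\|I_kZ_k\|_p\le C(\sqrt{\theta_k}+p/\sqrt{N_k})$. In view of \eqref{pi} and \eqref{sums}, the sum $V:=\sum_kI_k|q_k|^4\E_k|\xi_k|^4$ satisfies
$$
\|V\|_p\le C\big(\sqrt{\theta_n}+p/\sqrt N\big)\le CH^{-1/3}.
$$
Thus $V\le CH^{-1/3}$ with probability at least $1-e^{-4p}$.

For $|y|\le4$ we have $e^{\lambda y}\le1+\lambda y+\lambda^2y^2+e^{8\lambda}y^4$. We apply Lemma \ref{ville} with $\lambda=\frac1{24}\min(\sqrt p,\log H)$. On the event just described,
$$
\sum_k\psi_k\le C\lambda^2+Ce^{8\lambda}V\le Cp.
$$
Consequently $\Theta\le Cp/\lambda$ with probability at least $1-5e^{-4p}$. Since $N\ge cH$ is much larger than $p$, Lemma \ref{loc} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rate}]
Fix $u$ and choose $v$ with $N(z)=C_1p$, where $C_1$ is large. By Lemmas \ref{loc} and \ref{mart}, with probability at least $1-e^{-p}$ all $I_k$ equal one and $|Y_n(z)|\le Cp$.

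Let $L_k:=\Tr\log(z_k-n^{-1/2}\X_k)$, with the principal branch, and $L_0:=0$. Adding a row multiplies the characteristic polynomial by $S$. Hence, for a regular step,
$$
L_k-L_{k-1}=\log S-\Tr\log(1+h\RR)=\log S-h\Tr\RR+O(\delta_k).
$$
The branches agree, as one sees by letting the spectral parameter tend to $i\infty$. Here
$$
-h\Tr\RR=\frac{t_k}{\omega^2}-\frac{w-\omega}\omega,\qquad \log w=\log\omega+\frac{w-\omega}\omega+O(\gamma^2\eta_k^2).
$$
The terms linear in $w-\omega$ cancel. Differentiation in $z$ shows that
$$
\int\log(z-\lambda)\,dG_{sc}(\lambda)=\log\omega+\frac1{2\omega^2}.
$$
Put $y_k:=\imag(\log S-\log w)$. If all steps are regular, summation over $k$ gives
\begin{equation}\label{logdet}
n\int\imag\log(z-\lambda)\,d(F_n-G_{sc})(\lambda)=\sum_ky_k+O\Big(1+\sum_k\delta_k+\sum_k\delta_kN_k\eta_k^2\Big).
\end{equation}

Since $\delta_k^{-1}=\delta_n^{-1}+n-k$, we have $\sum_k\delta_k\le1+\log n$. By \eqref{eta} and \eqref{sums}, the last sum in \eqref{logdet} has $L^p$ norm at most $Cp^2/N\le Cp$. Further, $|y_k|\le\min(\pi,C|\varepsilon_k|)$ and $|y_k-\imag\varepsilon_k|\le C|\varepsilon_k|^2$. So $|\E_ky_k|+\E_ky_k^2\le C\delta_k$ for a regular step. By Lemma \ref{benn}, applied to $\sum_kI_k(y_k-\E_ky_k)$, the quantity \eqref{logdet} is $O(p+\log n)$ with probability at least $1-Ce^{-p}$.

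We now use an elementary inequality in the spirit of Pleijel \cite{Pl}:
$$
\Big|\pi\one[\lambda>u]-\imag\log(z-\lambda)-v\re\frac1{\lambda-z}\Big|\le Cv\imag\frac1{\lambda-z}.
$$
Indeed, the left side is bounded, and it is $O(v^3|\lambda-u|^{-3})$ for $|\lambda-u|>v$. Integrating against $dF_n$ and $dG_{sc}$, we see that $\pi n|F_n(u)-G_{sc}(u)|$ exceeds the modulus of \eqref{logdet} by at most $C(N+|Y_n(z)|)$. Therefore
$$
\Pb\big(n|F_n(u)-G_{sc}(u)|>C(p+\log n)\big)\le Ce^{-p}.
$$
By monotonicity, $\Delta_n^*$ exceeds the maximal discrepancy at the $n+1$ points of $[-2,2]$ with $G_{sc}(u)=j/n$ by at most $1/n$. A union bound, with $p$ replaced by $p+\log(Cn)$, finishes the proof.
\end{proof}

\section{Optimality of the bounds}

\begin{proof}[Proof of Theorem \ref{sharp}]
Constants may depend on $z$, and now $\RR:=(\W-z)^{-1}$.

$(i)$ Let $\ell:=\lfloor p/\log p\rfloor$ and $L:=C_2\ell$, with $C_2$ large. Let the entries be symmetric, of modulus $L\sqrt n$ with probability $L^{-4}n^{-2}$ and of modulus $\alpha$ otherwise. We choose $\alpha$ so that the variance is one. Then $1-n^{-1}\le\alpha^2\le1$ and $\E X_{jk}^4\le2$.

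Let $E$ be the event that the large entries of the upper triangle occupy exactly $\ell$ off-diagonal positions, with pairwise disjoint pairs of indices. Since $n\ge4\ell$,
$$
\Pb(E)\ge\frac12\,\frac{n!}{(n-2\ell)!\,2^\ell\,\ell!}\,(L^4n^2)^{-\ell}\ge\frac12(8L^4\ell)^{-\ell}\ge e^{-Cp}.
$$
We condition on $E$ and on these positions, and let $J$ be the set of the $2\ell$ indices involved. Let $\RR^{(J)}$ be the resolvent of the minor of $\W$ on $J^c$, and let $\B$ be the $J^c\times J$ block of $\W$. Then $\|\B\|_{HS}^2\le2\ell$. The block $\W_{JJ}$ is $L$ times a signed permutation matrix, plus a matrix of norm at most $2\ell$. For large $C_2$ the Schur complement $\mathbf S:=\W_{JJ}-z-\B^T\RR^{(J)}\B$ thus satisfies $\|\mathbf S^{-1}\|\le2/L$, and
$$
|\Tr\RR-\Tr\RR^{(J)}|=\big|\Tr\mathbf S^{-1}\big(\mathbf I+\B^T(\RR^{(J)})^2\B\big)\big|\le\frac{4\ell}L(1+v^{-2})\le1 .
$$

The minor is $\alpha n^{-1/2}$ times a symmetric matrix of independent signs, of size $k=n-2\ell$. Replacing $\alpha$ by $1$ changes $\Tr\RR^{(J)}$ by $O(1)$. By Theorem \ref{main} and \eqref{scale}, with conditional probability at least $\frac12$,
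$$
n\Lambda_n(z)=n\big(\omega_k(z)-\omega(z)\big)+O(1).
$$
The equations for $\omega_k$ and $\omega$ give
$$
(\omega_k-\omega)\Big(1-\frac{t_k}{\omega\omega_k}\Big)=\frac{1-t_k}\omega .
$$
As $|\omega\omega_k|\ge t_k$, we get $n|\omega_k-\omega|\ge\ell/|\omega|$. So $\|n\Lambda_n(z)\|_p\ge(\Pb(E)/2)^{1/p}(c\ell-C)$, which proves $(i)$.

$(ii)$ By the central limit theorem for linear statistics \cite{J,BS}, $n\imag\Lambda_n(z)$ converges in law to a normal variable of positive variance. The claim follows from Fatou's lemma.

$(iii)$ We first recall why $\RR_{11}\to s(z)$ in probability. For bounded entries this follows from \eqref{schur}, Lemma \ref{quad} and Theorem \ref{main}. In general we approximate $X$ by a bounded standardized function $\tilde X$ of $X$. By exchangeability, the corresponding resolvents satisfy
$$
\E|\RR_{11}-\tilde\RR_{11}|^2\le n^{-1}\E\|\RR-\tilde\RR\|_{HS}^2\le v^{-4}\E|X-\tilde X|^2.
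$$
Cauchy's formula then gives $(\RR^2)_{11}\to s'(z)$, and exchangeability gives $\E|\RR_{12}|^2\le(n-1)^{-1}v^{-2}$. The same limits hold for the resolvent $\RR^0$ obtained by setting $X_{12}=X_{21}=0$.

Let $\Psi_n(x):=n\big(\E(\Tr\RR\,|\,X_{12}=x)-\E\Tr\RR\big)$. Projections onto different entries are orthogonal, so
$$
\Var(\Tr\RR)\ge\binom n2n^{-2}\,\E|\Psi_n(X)|^2 .
$$
With $\mathbf P:=\mathbf e_1\mathbf e_2^T+\mathbf e_2\mathbf e_1^T$ and $X_{12}=x$, the resolvent expansion reads
$$
\Tr\RR=\Tr\RR^0-\frac x{\sqrt n}\Tr\mathbf P(\RR^0)^2+\frac{x^2}n\Tr\mathbf P\RR^0\mathbf P(\RR^0)^2+O(|x|^3n^{-3/2}).
$$
Hence, for some constants $\alpha_n,\beta_n$ and uniformly for bounded $x$,
$$
\Psi_n(x)=\alpha_n+\beta_nx+2s(z)s'(z)x^2+o(1).
$$
Suppose that $\Var(\Tr\RR)$ is bounded along a subsequence. Since $X$ is not constant, $\alpha_n$ and $\beta_n$ are then bounded, and we may assume that they converge to $\alpha$ and $\beta$. By Fatou's lemma, $\alpha+\beta X+2ss'X^2\in L^2$. But $ss'=s^3/(1-s^2)\ne0$, so $\E X^4<\infty$. This is a contradiction.
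\end{proof}

\appendix

\section{Inequalities for quadratic forms and martingales}

\begin{lemma}\label{quad}
Assume \Cond. For a fixed $\beta\in\C$ and a fixed complex symmetric matrix $\B$, let $T:=\beta X_{kk}+\x^T\B\x-\Tr\B$, where $\x=(X_{jk})_{j<k}$. Put $\sigma^2:=|\beta|^2+\|\B\|_{HS}^2$ and $\sigma_d^2:=|\beta|^2+\sum_j|\B_{jj}|^2$. Then
$$
\E|T|^2\le C\sigma^2,\qquad \E\min(|T|,1)^4\le C(\sigma^4+\sigma_d^2).
$$
Under \CondG, for $t>0$ and $0\le\lambda\|\B\|\le c$,
$$
\Pb(|T|>t)\le Ce^{-c\min(t^2/\sigma^2,\,t/\|\B\|)},\qquad \E\cosh(\lambda|T|)\le e^{C\lambda^2\sigma^2}.
$$
\end{lemma}

\begin{proof}
Write $T=T_o+T_d$ with $T_o:=\sum_{j\ne l}\B_{jl}x_jx_l$. Clearly $\E|T_d|^2\le C\sigma_d^2$. Two applications of the Burkholder and Minkowski inequalities give
$$
\|T_o\|_4^2\le C\sum_j\Big\|\sum_{l<j}\B_{jl}x_l\Big\|_4^2\le C\sigma^2.
$$
Since $\min(|T|,1)^4\le8|T_o|^4+8|T_d|^2$, the first two bounds follow.

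The tail bound is the Hanson--Wright inequality \cite[Theorem 1.1]{RV}, applied to $\re\B$ and $\imag\B$, combined with the sub-Gaussian tail of $X_{kk}$. It implies $\|T\|_r\le C(\sqrt r\sigma+r\|\B\|)$ for $r\ge2$. Expanding $\cosh$ in its power series, we obtain $\E\cosh(\lambda|T|)\le e^{C\lambda^2\sigma^2}+C\lambda^2\|\B\|^2$. It remains to use $\|\B\|\le\sigma$.
\end{proof}

\begin{lemma}[Bennett's inequality]\label{benn}
Let $M_k$ be a martingale in a finite-dimensional Hilbert space with $M_0=0$ and $|M_k-M_{k-1}|\le a$. Then for $r,b>0$
$$
\Pb\Big(\max_k|M_k|\ge r,\ \sum_k\E_k|M_k-M_{k-1}|^2\le b\Big)\le2\Big(\frac{eb}{ar}\Big)^{r/a}.
$$
\end{lemma}

\begin{proof}
Apply Pinelis' inequality \cite[Theorem 3.4]{Pi} to the martingale stopped before the sum of conditional variances exceeds $b$.
\end{proof}

\begin{lemma}\label{ville}
Let $M_k$ be a complex martingale with $M_0=0$, and let $\lambda>0$. Suppose that $\E_k\exp(\lambda\re[\nu(M_k-M_{k-1})])\le e^{\psi_k}$ for $\nu\in\{\pm1,\pm i\}$, with predictable $\psi_k\ge0$. Then for $b,p>0$
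$$
\Pb\Big(\max_k|M_k|>\frac{2(b+4p)}\lambda,\ \sum_k\psi_k\le b\Big)\le4e^{-4p}.
$$
\end{lemma}

\begin{proof}
Apply the maximal inequality to the four positive supermartingales $\exp(\lambda\re[\nu M_k]-\sum_{j\le k}\psi_j)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{A} A. Aggarwal, Bulk universality for generalized Wigner matrices with few moments, \emph{Probab. Theory Related Fields} 173 (2019).
\bibitem{BS} Z. Bai, J. Silverstein, \emph{Spectral analysis of large dimensional random matrices}, 2nd ed., Springer, 2010.
\bibitem{BLZ} P. Bourgade, P. Lopatto, O. Zeitouni, Optimal rigidity and maximum of the characteristic polynomial of Wigner matrices, arXiv:2312.13335.
\bibitem{BMP} P. Bourgade, K. Mody, M. Pain, Optimal local law and central limit theorem for $\beta$-ensembles, \emph{Comm. Math. Phys.} 390 (2022).
\bibitem{CMS} C. Cacciapuoti, A. Maltsev, B. Schlein, Bounds for the Stieltjes transform and the density of states of Wigner matrices, \emph{Probab. Theory Related Fields} 163 (2015).
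\bibitem{EKYY} L. Erd\H os, A. Knowles, H.-T. Yau, J. Yin, The local semicircle law for a general class of random matrices, \emph{Electron. J. Probab.} 18 (2013).
\bibitem{ESY} L. Erd\H os, B. Schlein, H.-T. Yau, Semicircle law on short scales and delocalization of eigenvectors for Wigner random matrices, \emph{Ann. Probab.} 37 (2009).
\bibitem{EYY} L. Erd\H os, H.-T. Yau, J. Yin, Rigidity of eigenvalues of generalized Wigner matrices, \emph{Adv. Math.} 229 (2012).
\bibitem{GNT} F. G\"otze, A. Naumov, A. Tikhomirov, Local semicircle law under moment conditions. Part I: The Stieltjes transform, arXiv:1510.07350.
\bibitem{GNT4} F. G\"otze, A. Naumov, A. Tikhomirov, Local semicircle law under fourth moment condition, arXiv:1904.08723.
\bibitem{GNTT} F. G\"otze, A. Naumov, A. Tikhomirov, D. Timushev, On the local semicircular law for Wigner ensembles, \emph{Bernoulli} 24 (2018).
\bibitem{HL} J. Huang, B. Landon, Rigidity and a mesoscopic central limit theorem for Dyson Brownian motion for general $\beta$ and potentials, \emph{Probab. Theory Related Fields} 175 (2019).
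\bibitem{J} K. Johansson, On fluctuations of eigenvalues of random Hermitian matrices, \emph{Duke Math. J.} 91 (1998).
\bibitem{Pa} L. Pastur, On the spectrum of random matrices, \emph{Theoret. and Math. Phys.} 10 (1972).
\bibitem{Pi} I. Pinelis, Optimum bounds for the distributions of martingales in Banach spaces, \emph{Ann. Probab.} 22 (1994).
\bibitem{Pl} \AA. Pleijel, On a theorem by P. Malliavin, \emph{Israel J. Math.} 1 (1963).
\bibitem{RV} M. Rudelson, R. Vershynin, Hanson--Wright inequality and sub-gaussian concentration, \emph{Electron. Commun. Probab.} 18 (2013).
\bibitem{ST} D. Shlyakhtenko, T. Tao, Fractional free convolution powers, \emph{Indiana Univ. Math. J.} 71 (2022).
\bibitem{SW} P. von Soosten, S. Warzel, Random characteristics for Wigner matrices, arXiv:1906.10677.
\bibitem{W} E. Wigner, On the distribution of the roots of certain symmetric matrices, \emph{Ann. of Math.} 67 (1958).
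\end{thebibliography}

\end{document}
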